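# A short proof of the Haagerup–Kemp–Speicher resolvent theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haagerup, Kemp and Speicher found the exact rate at which the resolvent norm of an $\mathscr R$-diagonal operator blows up at the spectral radius. We prove their theorem from one Hilbert space lemma, one algebraic identity and a Taylor expansion. The proof also gives an exact parametric formula for the norm near the spectral radius.

## 1. Introduction

Let $\mathscr A$ be a von Neumann algebra with a faithful normal tracial state $\varphi$, for example a $\mathrm{II}_1$ factor. Write $\|b\|_p=\varphi(|b|^p)^{1/p}$.

**Theorem.** *Let $a\in\mathscr A$ be $\mathscr R$-diagonal with $\|a\|_2=1$, and put $v=\|a\|_4^4-1$. Then $\lambda-a$ is invertible for every $\lambda>1$. Moreover, $v>0$ if and only if $a$ is not a Haar unitary, and in that case*

$$
\|(\lambda-a)^{-1}\|=\sqrt{\frac{27}{32}}\,\frac{\sqrt v}{(\lambda-1)^{3/2}}\,\bigl(1+O(\lambda-1)\bigr)\qquad\text{as }\lambda\downarrow1 .
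$$

Implied constants may depend on $a$.

### Previous work

With $o(1)$ in place of $O(\lambda-1)$, this is the main theorem of Haagerup, Kemp and Speicher [HKS, Theorem 1.1]. An upper bound of the right order follows from Larsen's estimates on powers [La]. Kemp [K] obtained a non-sharp lower bound when the free cumulants are non-negative.

The proof in [HKS] is the only proof of the full theorem that I know. It imports four results:

- the description of the symmetrized law of $|\lambda-a|$ as a free convolution [NS1, HL];
- additivity of the $\mathscr R$-transform;
- the Haagerup–Larsen spectral radius formula [HL];
- a result of Haagerup and Schultz [HS, Proposition 4.13], used to pass to a second branch of the inverse Cauchy transform.

It then rescales that branch, proves locally uniform convergence, tracks the critical points, and identifies their critical values as singularities of the Cauchy transform. Zhong [Z] later simplified the Haagerup–Schultz analysis using subordination.

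### What is new

The contribution is a simpler proof. It uses none of those four results, and no subordination, analytic continuation or combinatorics of partitions. It gives an exact formula for the norm (the Proposition in Step 4) and the error term above, neither of which is stated in [HKS] for general $a$.

Besides free products and the definition of freeness, the only input from free probability is the following standard characterization, often taken as the definition [NS2, Theorem 15.10].

> **(R)** Let $u$ be a Haar unitary that is $*$-free from $a$. Then $a$ is $\mathscr R$-diagonal if and only if $ua$ has the same $*$-distribution as $a$.

The ingredients have antecedents. Step 1 is the usual Hermitian reduction. The Lemma in Step 2 is a special case of [HL, Proposition 4.1] and [Le, Corollary 4.2], and we prove it directly. Identity (7) is a form of Haagerup's factorization [H]. Using that factorization to locate spectra is an idea of Lehner [Le, §4], developed further in [BBH].

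The observation made here is that, when one summand is a multiple of a self-adjoint unitary, the invertibility criterion reduces to a fact about a single isometry. The resulting equations can then be solved explicitly from the centre of the spectral gap to its edge.

## 2. Proof of the Theorem

Enlarge $\mathscr A$ by a free product so that it contains a Haar unitary $u$ that is $*$-free from $a$. Applying (R) to $u$ and to $zu$ shows that $za$ has the same $*$-distribution as $a$ whenever $|z|=1$. Hence every monomial with unequal numbers of $a$'s and $a^*$'s has trace zero.

Since $v=\|a^*a-1\|_2^2=\|aa^*-1\|_2^2$, we have $v\ge 0$, with equality exactly when $a$ is unitary. In that case $a$ is a Haar unitary, because $\varphi(a^n)=0$ for $n\geq1$. This proves the assertion about $v$.

### Step 1. Pass to self-adjoint operators

In $M_2(\mathscr A)$, with trace $\tau(b)=\frac12\varphi(b_{11}+b_{22})$, put

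$$
x=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\qquad s=\begin{pmatrix}0&u\\u^*&0\end{pmatrix}.
$$

Both are self-adjoint, and $s^2=1$. The odd moments of $x$ vanish, $\tau(x^2)=1$, and $\tau(x^4)=1+v$.

The off-diagonal entries of $\lambda s-x$ are $u(\lambda-u^*a)$ and its adjoint. By (R) for $u^*$ and faithfulness of $\varphi$, the map $a\mapsto u^*a$ extends to an isomorphism of the generated unital $C^*$-algebras. So $\lambda-a$ is invertible exactly when $\lambda s-x$ is, and their inverses have the same norm. Conjugation by $\operatorname{diag}(1,-1)$ shows that the spectrum of $\lambda s-x$ is symmetric about $0$. Thus, when the inverses exist,

$$
\|(\lambda-a)^{-1}\|^{-1}=\min\bigl(\operatorname{spec}(\lambda s-x)\cap[0,\infty)\bigr). \tag{1}
$$

Let $B_0$ be the set of trace-zero elements of $C^*(1,x)$. A *word* is a product whose factors alternate between $s$ and elements of $B_0$. The empty word is $1$. We claim that

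$$
\text{every nonempty word has trace zero.} \tag{2}
$$

For $b\in C^*(1,x)$, the scalar matrix $(\varphi(b_{ij}))$ equals $\tau(b)I_2$. It suffices to check this for powers of $x$. For even powers it follows from $\varphi((aa^*)^k)=\varphi((a^*a)^k)$, and for odd powers from $\varphi(a(a^*a)^k)=0$.

So all entries of an element of $B_0$ are trace-zero elements of $C^*(1,a)$. All entries of $s$ are trace-zero elements of $C^*(u)$. Each entry of a nonempty word is therefore a sum of alternating products of centred elements of two free algebras. This proves (2).

### Step 2. An invertibility criterion

**Lemma.** *Let $y\in B_0$ be self-adjoint, with $\sigma=\tau(y^2)^{1/2}>0$. Then $\rho s-y$ is invertible if $\rho>\sigma$, and is not invertible if $\rho=\sigma$.*

*Proof.* The algebra $C^*(s,x)$ acts faithfully by left multiplication on $H=L^2(C^*(s,x),\tau)$, so we may test invertibility on $H$. The span of the words contains $1$ and is invariant under $s$ and $x$, so it is dense in $H$.

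Let $K$ be the closed span of the words that begin with $s$. Then $sK$ is the closed span of the remaining words. If the word $\xi$ begins with $s$ and the word $\eta$ does not, then $\eta^*\xi$ is a nonempty word, so $\xi\perp\eta$ by (2). Hence

$$
H=K\oplus sK,\qquad B_0K\subseteq sK .
$$

Both $y$ and $y^2-\sigma^2$ lie in $B_0$. So for $\xi\in K$ we have $y\xi\in sK$ and

$$
\|y\xi\|^2-\sigma^2\|\xi\|^2=\langle(y^2-\sigma^2)\xi,\xi\rangle=0 .
$$

Thus $V=\sigma^{-1}sy|_K$ is an isometry of $K$ into itself, and

$$
(\rho s-y)\xi=s(\rho-\sigma V)\xi\qquad(\xi\in K).
$$

Identify $sK$ with $K$ by means of $s$. The last formula gives the first column of the block matrix of $\rho s-y$, and self-adjointness gives the first row:

$$
\rho s-y=\begin{pmatrix}0&\rho-\sigma V^*\\ \rho-\sigma V&D\end{pmatrix}
$$

for some bounded $D$. If $\rho>\sigma$, exchanging the rows gives a triangular matrix with invertible diagonal entries. So $\rho s-y$ is invertible.

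For $\rho=\sigma$, regard $s$ as a unit vector in $K$ and put $e_n=V^ns$. These vectors are orthonormal, since for $k\ge1$,

$$
\langle e_{n+k},e_n\rangle=\langle V^ks,s\rangle=\sigma^{-k}\tau((sy)^k)=0
$$

by (2). The operator $\sigma s-y$ sends $e_0+\dots+e_{N-1}$, of norm $\sqrt N$, to $\sigma s(e_0-e_N)$, of norm $\sigma\sqrt2$. So it is not invertible. $\square$

Taking $y=x$ shows that $\lambda s-x$, and hence $\lambda-a$, is invertible for every $\lambda>1$. From now on assume $v>0$.

### Step 3. A family of centred elements

We will apply the Lemma to Möbius transforms of $x$. For real $t$ with $|t|<1/\|a\|$, define

$$
r=r(t)=\frac{\tau\bigl(x(1-tx)^{-1}\bigr)}{\tau\bigl((1-tx)^{-1}\bigr)},\qquad
y_t=(1-tx)^{-1}(x-r),\qquad
\sigma=\sigma(t)=\tau(y_t^2)^{1/2}.
$$

The choice of $r$ puts $y_t$ in $B_0$. Also $y_t$ is self-adjoint, and $\sigma>0$ because $x$ is not a scalar. The geometric series gives

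$$
r=\frac{t+(1+v)t^3+O(t^5)}{1+t^2+O(t^4)}=t+vt^3+O(t^5)
$$

and, in operator norm,

$$
y_t=x+t(x^2-1)+t^2(x^3-x)+O(t^3).
$$

The smooth function $\sigma^2$ is even, because $x$ and $-x$ have the same distribution. Its $t^2$-coefficient is $\tau((x^2-1)^2)+2\tau(x^4-x^2)=3v$. Hence

$$
\sigma^2=1+3vt^2+O(t^4).
$$

Where $t^2\sigma^2<1$, define two functions, whose expansions follow from those of $r$ and $\sigma^2$:

$$
\Lambda(t):=\frac{\sigma\,(1-tr)}{1-t^2\sigma^2}=1+\tfrac32vt^2+O(t^4), \tag{3}
$$

$$
W(t):=\frac{t\sigma^2-r}{1-t^2\sigma^2}=2vt^3+O(t^5). \tag{4}
$$

Since $v>0$, we can fix $\delta\in(0,1/\|a\|)$ such that

$$
tr<1,\qquad t\sigma<1,\qquad \Lambda(t)>1,\qquad W(t)>0\qquad\text{for }0<t\le\delta. \tag{5}
$$

### Step 4. The exact norm

**Proposition.** *Let $1<\lambda\le\Lambda(\delta)$, and let $t_\lambda$ be the least $t\in[0,\delta]$ with $\Lambda(t)=\lambda$. Then*

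$$
\|(\lambda-a)^{-1}\|=\frac1{W(t_\lambda)} .
$$

*Proof.* For $0\le t\le t_\lambda$, consider the polynomial

$$
q_t(z)=\lambda t^2z^2+(1-tr)z-\lambda .
$$

It increases strictly from $-\lambda$ to $\infty$ on $[0,\infty)$. Its unique positive root $\rho=\rho(t)$ depends continuously on $t$ and satisfies

$$
\lambda(1-t^2\rho^2)=(1-tr)\rho. \tag{6}
$$

In particular $t\rho<1$. Put $w=w(t)=\lambda t\rho-r$. Then (6) says that $\lambda-t\rho w=\rho$, and therefore

$$
\boxed{(\lambda s-x-w)(1+t\rho s)=(1-tx)(\rho s-y_t).} \tag{7}
$$

Indeed, using $s^2=1$, both sides equal $r+\rho s-x-t\rho\,xs$.

The factors $1+t\rho s$ and $1-tx$ are invertible. So $w(t)\in\operatorname{spec}(\lambda s-x)$ if and only if $\rho s-y_t$ is not invertible.

To compare $\rho$ with $\sigma$, note that

$$
q_t(\sigma)=(1-t^2\sigma^2)\bigl(\Lambda(t)-\lambda\bigr).
$$

Thus $\rho>\sigma$ for $0\le t<t_\lambda$, and $\rho=\sigma$ at $t=t_\lambda$. By the Lemma, $w(t)$ lies outside $\operatorname{spec}(\lambda s-x)$ for $0\le t<t_\lambda$, while $w(t_\lambda)$ lies in it.

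Finally, $w(0)=0$, and at $t=t_\lambda$ we have

$$
w=\Lambda t\sigma-r=\frac{t\sigma^2-r}{1-t^2\sigma^2}=W(t_\lambda)>0 .
$$

By the intermediate value theorem, every point of $[0,W(t_\lambda))$ equals $w(t)$ for some $t<t_\lambda$. So $W(t_\lambda)$ is the least non-negative point of $\operatorname{spec}(\lambda s-x)$. Now apply (1). $\square$

To finish the proof of the Theorem, let $\lambda\downarrow1$. Then $t_\lambda\to0$, because $\Lambda$ is continuous and exceeds $1$ on $(0,\delta]$. By (3) and (4),

$$
\lambda-1=\tfrac32v\,t_\lambda^2\bigl(1+O(t_\lambda^2)\bigr),\qquad
W(t_\lambda)=2v\,t_\lambda^3\bigl(1+O(t_\lambda^2)\bigr).
$$

In particular $t_\lambda^2=O(\lambda-1)$, and the Proposition gives

$$
(\lambda-1)^{3/2}\,\|(\lambda-a)^{-1}\|
=\frac{(3v/2)^{3/2}}{2v}\bigl(1+O(\lambda-1)\bigr)
=\sqrt{\frac{27v}{32}}\,\bigl(1+O(\lambda-1)\bigr).\qquad\blacksquare
$$

## 3. A check: the circular operator

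This section is not needed for the Theorem. It shows that the Proposition also recovers the exact formula for the circular operator found in [HKS, §2.2].

First, for every $a$ we have $\sigma^2=r'$ (compare [BBH, §4]). To see this, differentiate the definition of $y_t$ and use the identities

$$
(1-tr)(1-tx)^{-1}=1+ty_t,\qquad (1-tr)\,x(1-tx)^{-1}=y_t+r.
$$

This gives $(1-tr)\,y_t'=y_t(y_t+r)-r'(1+ty_t)$. Since $\tau(y_t)=0$ for all $t$, taking traces gives $\sigma^2=r'$.

Now let $a$ be circular, so that $x$ is standard semicircular. The function $M(t)=\tau((1-tx)^{-1})$ satisfies $M=1+t^2M^2$. Hence $r=tM$ and $t=r/(1+r^2)$, and $r$ increases from $0$ to $1$ as $t$ increases from $0$ to $1/2$. It follows that

$$
\sigma^2=\frac{(1+r^2)^2}{1-r^2},\qquad
\Lambda=\frac{\sqrt{1-r^2}}{1-2r^2},\qquad
W=\frac{2r^3}{1-2r^2}.
$$

The inequalities (5) hold for $0<r^2<1/2$, and $\Lambda\to\infty$ as $r^2\uparrow1/2$. So the Proposition applies to every $\lambda>1$. With $\lambda=\Lambda$, put

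$$
d=\sqrt{8\lambda^2+1}=\frac{3-2r^2}{1-2r^2}.
$$

Then

$$
\|(\lambda-a)^{-1}\|^{-2}=W^2=\frac{(d-3)^3}{8(d-1)}
=\frac{8\lambda^4+20\lambda^2-1-(8\lambda^2+1)^{3/2}}{8\lambda^2},
$$

which is the formula of [HKS].

## References

[BBH] S. Belinschi, H. Bercovici and C.-W. Ho, *On the support of free convolutions*, arXiv:2408.06573.

[H] U. Haagerup, *On Voiculescu's R- and S-transforms for free non-commuting random variables*, in Free Probability Theory, Fields Inst. Commun. 12 (1997), 127–148.

[HKS] U. Haagerup, T. Kemp and R. Speicher, *Resolvents of $\mathscr R$-diagonal operators*, Trans. Amer. Math. Soc. 362 (2010), 6029–6064; arXiv:0811.3125.

[HL] U. Haagerup and F. Larsen, *Brown's spectral distribution measure for R-diagonal elements in finite von Neumann algebras*, J. Funct. Anal. 176 (2000), 331–367.

[HS] U. Haagerup and H. Schultz, *Brown measures of unbounded operators affiliated with a finite von Neumann algebra*, Math. Scand. 100 (2007), 209–263.

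[K] T. Kemp, *$\mathscr R$-diagonal dilation semigroups*, Math. Z. 264 (2010), 111–136.

[La] F. Larsen, *Powers of R-diagonal elements*, J. Operator Theory 47 (2002), 197–212.

[Le] F. Lehner, *On the computation of spectra in free probability*, J. Funct. Anal. 183 (2001), 451–471; arXiv:math/0008084.

[NS1] A. Nica and R. Speicher, *Commutators of free random variables*, Duke Math. J. 92 (1998), 553–592.

[NS2] A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

[Z] P. Zhong, *Brown measure of R-diagonal operators, revisited*, arXiv:2204.01896.
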